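\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}\newcommand{\N}{\mathbb N}
\newcommand{\cE}{\mathcal E}\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}\newcommand{\cR}{\mathcal R}
\newcommand{\lat}{\mathcal L}\newcommand{\Lam}{\Lambda}
\newcommand{\n}{\nabla}\newcommand{\e}{\epsilon}\newcommand{\tri}{\triangle}
\newcommand{\curl}{\operatorname{curl}}\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Vortex lattices and crystallization\\ in the ZHK Chern--Simons equations}
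\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Chern--Simons equations of Zhang, Hansson and Kivelson in a constant magnetic field. Vortex lattice solutions were known near the critical field, with one flux quantum per cell. We construct them for every field, lattice and nonzero flux allowed by the Gauss law, and characterize the fields at which they have less energy than the homogeneous states. Starting from the recent sharp Abrikosov inequality, we then prove that near the critical field every state of almost minimal energy, periodic or not, is close to a hexagonal vortex lattice around most points. Among states with bounded flux per cell, the minimizer is exactly hexagonal. The main new tool is a Liouville theorem for the lowest Landau level.
\end{abstract}

\section{Introduction}

In the model of Zhang, Hansson and Kivelson \cite{ZHK}, a fractional quantum Hall fluid is described by an order parameter $\Psi:\R^2\to\C$ coupled to a Chern--Simons gauge field. In a constant external magnetic field $b>0$, and in the units of \cite{RS}, the static \emph{ZHK equations} are
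\begin{subequations}\label{ZHK}
\begin{align}
&-\Delta_A\Psi+V'(|\Psi|^2)\Psi=A_0\Psi,\label{ZHK1}\\
&\im(\bar\Psi\n_A\Psi)=\curl^*A_0,\label{ZHK2}\\
&\curl A=b-\tfrac12|\Psi|^2.\label{Gauss}
\end{align}
\end{subequations}
Here $A$ and $A_0$ are the vector and scalar potentials, $\n_A=\n+iA$ and $\curl^*f=(\partial_2f,-\partial_1f)$. We write $\rho=|\Psi|^2$, $B=\curl A$ and $J=\im(\bar\Psi\n_A\Psi)$. The standard self-interaction is the double well
\begin{equation}\label{dw}
V(t)=\tfrac g2(t-\chi/g)^2,\qquad g,\chi>0.
\end{equation}

A \emph{state} is a pair $(\Psi,A)$ in $H^1_{\rm loc}$ that obeys the Gauss law \eqref{Gauss}. Its energy per unit area is
\[
\cE(\Psi,A)=\limsup_{T\to\infty}\frac1{T^2}\int_{Q_T}\big(|\n_A\Psi|^2+V(\rho)-V(0)\big),\qquad Q_T=[-\tfrac T2,\tfrac T2]^2 .
\]
Gauge transformations act by $(\Psi,A)\mapsto(e^{-i\vartheta}\Psi,A+\n\vartheta)$. A state is \emph{$\lat$-equivariant} if each translation by a vector of the lattice $\lat$ acts on it as a gauge transformation. For solutions we also require $A_0$ to be $\lat$-periodic. Let $|\lat|$ be the area of a cell and $\av{\cdot}$ the average over a cell. The \emph{flux} of an equivariant state is $n=|\lat|\av{B}/2\pi$. It is an integer if $\Psi\not\equiv0$.

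There are two homogeneous solutions. The \emph{normal state} $\Psi=0$ has $\cE=0$. The \emph{Hall state} $\Psi=\sqrt{2b}$, $A=0$, $A_0=V'(2b)$ has, for \eqref{dw}, the energy $e_H=2b(gb-\chi)$.

Rajaratnam and Sigal \cite{RS} showed that, for $0<(\chi-b)/(g-1)\ll1$ and each lattice shape, a solution of flux one bifurcates from the normal state, and that it lowers the energy if $g>1$. They also showed that the best shape within this family tends to the hexagonal one as $b\to\chi$. Our first two results remove the restrictions on the field and on the flux.

\begin{theorem}[Existence]\label{thm:exist}
Let $b>0$, and let $V\in C^1[0,\infty)$ be bounded below, with $V'$ of polynomial growth. Let $\lat$ be a lattice and $n\ne0$ an integer. Then \eqref{ZHK} has an $\lat$-equivariant $H^2_{\rm loc}$ solution with flux $n$ and $\Psi\not\equiv0$ if and only if $b|\lat|>2\pi n$. In that case, one such solution minimizes $\cE$ among the $\lat$-equivariant states of flux $n$.
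\end{theorem}

\begin{theorem}[Critical fields]\label{thm:fields}
Assume \eqref{dw} with $g>1$. Fix a lattice $\Lam$ and an integer $n\neq0$. Let $\mathcal K$ be the set of states that are $r\Lam$-equivariant with flux $n$ for some $r>0$.

(a) For $n>0$, $\mathcal K$ contains a solution with $\cE<0$ if and only if $b<\chi$.

(b) There is a number $b_c=b_c(\Lam,n,g,\chi)$, with
\[
\frac\chi{2g-1}\le b_c<\frac\chi g\quad(n>0),\qquad 0<b_c\le\frac\chi{2g+1}\quad(n<0),
\]
such that $\inf_{\mathcal K}\cE<\min(0,e_H)$ exactly when $b_c<b<\chi$ (for $n>0$) or $0<b<b_c$ (for $n<0$).

(c) For these $b$ the infimum is attained by a solution of \eqref{ZHK}, which satisfies
\begin{equation}\label{virial}
\av{|\n_A\Psi|^2}=2\av{A_0B}.
\end{equation}
\end{theorem}

Next we compare the hexagonal lattice with \emph{all} states. Assume \eqref{dw} with $g>1$. The dilation $(\Psi,A)\mapsto t(\Psi,A)(t\,\cdot)$ multiplies $(b,\chi)$ by $t^2$ and $\cE$ by $t^4$. So we may normalize
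\begin{equation}\label{norm}
b=2\pi,\qquad \e:=\chi-b>0,\qquad u:=\Big(\frac{g-1}{\e}\Big)^{1/2}\Psi .
\end{equation}
Let $\Lam_\tri$ be a hexagonal lattice with $|\Lam_\tri|=1$, and let
\[
\beta=\sum_{k\in\Lam_\tri}e^{-\pi|k|^2}=1.1595\ldots
\]
Put $A^\nu=\frac\nu2(-x_2,x_1)$ and $z=x_1+ix_2$. A \emph{lowest Landau level (LLL) function} has the form $\psi=e^{-\pi|z|^2/2}f(\bar z)$ with $f$ entire. Let $\cO$ be the set of \emph{Abrikosov states}: the LLL functions whose modulus is periodic under a rotated copy of $\Lam_\tri$ and for which $\av{|\psi|^2}=1/\beta$. With $U_L(x)$ the disc of radius $L$ about $x$, the local distance of a state from a hexagonal vortex lattice is
\[
d_L(x)=\inf_{\vartheta,\ \psi\in\cO}\Big(\|e^{-i\vartheta}u-\psi\|_{L^2(U_L(x))}+\|A+\n\vartheta-A^{2\pi}\|_{L^2(U_L(x))}\Big).
\]
The next three theorems assume \eqref{dw}, $g>1$ and \eqref{norm}. They rest on one recent result, quoted below as Theorem \ref{thm:quoted}.

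\begin{theorem}[Energy asymptotic]\label{thm:asymp}
As $\e\to0$, the infimum of $\cE$ over all states is
\[
-\frac{\e^2}{2(g-1)\beta}\big(1+O(\e^{1/10})\big).
\]
\end{theorem}

\begin{theorem}[Crystallization]\label{thm:cryst}
For all $L,\delta>0$ there is $\sigma>0$ with the following property. If $\e<\sigma$ and a state satisfies
\[
\cE(\Psi,A)\le-(1-\sigma)\frac{\e^2}{2(g-1)\beta},
\]
then $\limsup_{T\to\infty}T^{-2}\,|\{x\in Q_T:d_L(x)>\delta\}|\le\delta$.
\end{theorem}

\begin{theorem}[Exact minimizers]\label{thm:exact}
For every $N\ge1$ there is $\e_N>0$ such that, for $\e<\e_N$, the energy has a minimizer among the equivariant states, on all lattices, of flux at most $N$. It is unique up to gauge transformations, translations and rotations. It solves \eqref{ZHK} and has flux one with respect to an exactly hexagonal lattice.
\end{theorem}

\paragraph{Related results.}
Periodic solutions of the self-dual Jackiw--Pi model are constructed in \cite{Ol,ACSvH}. For the Ginzburg--Landau equations, the variational approach to lattices goes back to Odeh \cite{Od}, and a phase diagram for lattice states is given in \cite{Du}. The plateau of the Hall state and the distinction between type I and type II Hall fluids are known in physics \cite{LV,PKR}. For $b=0$, the minimization of $\cE$ is studied in \cite{CLR}. Our reduction to the LLL by cutting off and projecting follows \cite{AS,DS}.

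The inequality $\av{|\psi|^4}\ge\beta\av{|\psi|^2}^2$, for periodic LLL functions of any flux, was derived from OpenAI's Gaussian Fourier certificate \cite{OAI} by Di Fratta and Slastikov \cite{DS} and, independently, by Cheng \cite{Ch}. The first paper leaves the microscopic arrangement of the vortices open. The second classifies the cases of equality on a torus and proves stability on a \emph{fixed} torus. It raises the question whether near-minimizers on growing tori are hexagonal in most windows, and answers it under an additional hypothesis. Theorem \ref{thm:local} below answers it, qualitatively, without that hypothesis. Rigidity estimates for the different problem of Coulomb point charges are announced in \cite{Rig}.

\paragraph{Remarks.}
1) The mean of $A_0$ in Theorem \ref{thm:exist} is a Lagrange multiplier. Identity \eqref{virial} is the condition on it that results from optimizing the size of the cell.

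2) By Theorem \ref{thm:fields}, and by Jensen's inequality for $n=0$, the Hall state minimizes $\cE$ among all equivariant states when $\chi/(2g+1)\le b\le\chi/(2g-1)$.

3) The condition $g>1$ is necessary when $n>0$. For $g\le1$, identity \eqref{Bog} below gives $\av{|\n_A\Psi|^2}\ge g\av{B\rho}$. Since $\av\rho\le2b$, it follows that $\cE\ge(gb-\chi)\av\rho\ge\min(0,e_H)$.

4) We do not prove that $\e_N$ can be taken independent of $N$, or that the hexagonal lattice is optimal far from $b=\chi$. Theorems \ref{thm:fields}--\ref{thm:exact} are for the double well, while the local analysis of \cite{RS} allows more general $V$.

\medskip
Section \ref{sec:prelim} fixes the gauge. Theorems \ref{thm:exist} and \ref{thm:fields} are proved in Sections \ref{sec:exist} and \ref{sec:fields}. Section \ref{sec:LLL} contains the Liouville theorem. We use it for Theorem \ref{thm:cryst}, proved together with Theorem \ref{thm:asymp} in Section \ref{sec:asymp}, and for Theorem \ref{thm:exact}, proved in Section \ref{sec:exact}.

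\section{Gauge fixing and rescaling}\label{sec:prelim}

Write $x\wedge y=x_1y_2-x_2y_1$ and $x^\perp=(x_2,-x_1)$. Fix a lattice $\Lam$ and an integer $n\ne0$, and put $\nu=2\pi n/|\Lam|$. The magnetic translations $T_h\psi(x)=e^{i\nu x\wedge h/2}\psi(x-h)$ commute with $\n_{A^\nu}$ and satisfy
\begin{equation}\label{Weyl}
T_hT_{h'}=e^{-i\nu h\wedge h'/2}\,T_{h+h'}.
\end{equation}
Choose phases $\tau_\lambda$, $\lambda\in\Lam$, that obey the same product rule, and let
\[
\cH_\Lam=\{\psi\in H^1_{\rm loc}:\ T_\lambda\psi=\tau_\lambda\psi\ \text{ for all }\lambda\in\Lam\}.
\]
Two choices of $\tau$ differ by a character of $\Lam$. Since $\nu\ne0$, the corresponding spaces are mapped to each other by some $T_h$. For $\psi\in\cH_\Lam$ define the periodic field
\[
\alpha[\psi]=-\tfrac12\curl^*(-\Delta)^{-1}\big(|\psi|^2-\av{|\psi|^2}\big).
\]
Let $M$ be a positive symmetric matrix with $\det M=1$. Until Section \ref{sec:exact} we take $M=I$.

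\begin{lemma}\label{lem:gauge}
Up to gauge transformations and translations, the $rM\Lam$-equivariant states of flux $n$ are exactly the pairs $\Psi(rMy)=r^{-1}\psi(y)$, $A(rMy)=r^{-1}M^{-1}a(y)$ with
\begin{equation}\label{param}
\psi\in\cH_\Lam,\qquad a=A^\nu+\alpha[\psi],\qquad br^2=\nu+\tfrac12\av{|\psi|^2}.
\end{equation}
\end{lemma}

\begin{proof}
The Gauss law reads $\curl a=br^2-\frac12|\psi|^2$, and its average is the last relation in \eqref{param}. Hence $a-A^\nu-\alpha[\psi]$ is curl-free on $\R^2$ and can be gauged away. In the resulting gauge $a(y+\lambda)=a(y)+A^\nu(\lambda)$, so equivariance means that $\psi$ is an eigenfunction of each $T_\lambda$. A translation adjusts the eigenvalues. The converse is immediate.
\end{proof}

Let $D^\pm_A=(\n_A)_1\mp i(\n_A)_2$ and $D_A=D_A^+$. Expanding the square gives the Bogomolny identity, in the sense of distributions:
\begin{equation}\label{Bog}
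|\n_A\Psi|^2=|D_A^\pm\Psi|^2\pm(B\rho-\curl J).
\end{equation}
For the double well, \eqref{Bog} and \eqref{Gauss} yield
\begin{equation}\label{dens}
|\n_A\Psi|^2+V(\rho)-V(0)=|D_A\Psi|^2-(\chi-b)\rho+\tfrac{g-1}2\rho^2-\curl J .
\end{equation}
Therefore the state \eqref{param} has the energy
\begin{equation}\label{Eresc}
\cE=r^{-4}\av{|D^M_a\psi|^2+\tfrac{g-1}2|\psi|^4}-(\chi-b)r^{-2}\av{|\psi|^2},
\end{equation}
where $D^M_a=(1,-i)M^{-1}\n_a$.

For $\nu>0$ put $D=D_{A^\nu}$. We use the following standard facts (see e.g.\ \cite{RS,Ch}). The kernel of $D$ in $\cH_\Lam$ has dimension $n$, and $DD^*\ge2\nu$. Hence $D$ maps $\cH_\Lam$ onto $L^2$, and $\|Dw\|_2^2\ge2\nu\|w\|_2^2$ for $w\perp\ker D$. We denote the orthogonal projection onto $\ker D$ by $P$. For $\nu=2\pi$ we have $D=2\partial_z+\pi\bar z$, so the solutions of $D\psi=0$ are the LLL functions.

\section{Existence. Proof of Theorem \ref{thm:exist}}\label{sec:exist}

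\begin{lemma}\label{lem:comp}
Consider states \eqref{param} given by $(\psi_j,r_j)$, with bounded energy and with $r_j$ in a compact subset of $(0,\infty)$. Then a subsequence converges, weakly in $\cH_\Lam\times\R$, to a pair satisfying \eqref{param} whose energy is at most the lower limit of the energies.
\end{lemma}

\begin{proof}
The norms $\|\psi_j\|_2$ and $\|\n_{a_j}\psi_j\|_2$ over a cell are bounded. By the diamagnetic inequality, $|\psi_j|$ is bounded in $H^1$, hence in every $L^p$ with $p<\infty$. So $\alpha[\psi_j]$ is bounded in $L^\infty$, and $\psi_j$ is bounded in $H^1$. A subsequence converges weakly in $H^1$ and strongly in every such $L^p$. Along it $\alpha[\psi_j]$ converges uniformly, the potential energy converges, and the kinetic energy is lower semicontinuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
The average of \eqref{Gauss} is $\av\rho=m$, where $m:=2(b-2\pi n/|\lat|)$. So the condition $m>0$ is necessary. Assume it, and take $\Lam=\lat$ and $r=1$. By Lemmas \ref{lem:gauge} and \ref{lem:comp} there is a minimizer $\Psi\in\cH_\lat$, $A=A^\nu+\alpha[\Psi]$, subject to $\av\rho=m$.

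The current $J$ lies in $L^q$ for $q<2$. Hence $\tilde A_0=(-\Delta)^{-1}\curl J$ lies in every $L^p$ with $p<\infty$. Under a variation $\dot\Psi$ of $\Psi$, the change of $\alpha[\Psi]$ contributes to the energy the amount
\[
2\av{J\cdot\dot\alpha}=-\av{\tilde A_0\,\dot\rho}=-2\re\av{\tilde A_0\bar\Psi\dot\Psi}.
\]
The Lagrange multiplier rule now gives \eqref{ZHK1} with $A_0=\tilde A_0+\mu$ for some $\mu\in\R$. Elliptic regularity gives $\Psi\in H^2_{\rm loc}$, and then $A,A_0\in H^2_{\rm loc}$.

Multiplying \eqref{ZHK1} by $\bar\Psi$ and taking imaginary parts, we get $\operatorname{div}J=0$. Adding a constant vector to $A$ produces another equivariant state of flux $n$, so minimality gives $\av J=0$. Thus the periodic field $J-\curl^*A_0$ has zero divergence, curl and mean. It vanishes, which is \eqref{ZHK2}.
\end{proof}

\section{Critical fields. Proof of Theorem \ref{thm:fields}}\label{sec:fields}

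(a) For $b\ge\chi$, \eqref{Eresc} gives $\cE\ge0$. For $b<\chi$, insert $\psi=t\psi_0$ with $0\ne\psi_0\in\ker D$. Then $D_a\psi=O(t^3)$, so $\cE=-ct^2+O(t^4)$ with $c>0$, which is negative for small $t$. Theorem \ref{thm:exist} provides a solution on the same lattice whose energy is no larger.

(b) Substituting $\rho=2(b-B)$, we find for every equivariant state
\begin{equation}\label{EH}
\cE-e_H=\av{|\n_A\Psi|^2+2gB^2}-2(2gb-\chi)\av B .
\end{equation}
Define
\[
\kappa=\inf_{\mathcal K}\frac{\av{|\n_A\Psi|^2+2gB^2}}{2b\,|\av B|}<\infty .
\]
This number does not involve $\chi$, and by dilation it does not depend on $b$. By \eqref{Bog}, the numerator is at least $\pm2b\av B+2(g\mp1)\av{B^2}$ for either sign. Hence $\kappa\ge1$.

Let $n>0$. By \eqref{EH}, $\inf_{\mathcal K}\cE<e_H$ if and only if $2g-\chi/b>\kappa$. At $b=\chi/g$ we have $e_H=0$, so this inequality holds there by (a). Thus $\kappa<g$. Together with (a), this proves (b) with $b_c=\chi/(2g-\kappa)$.

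Let $n<0$. Now \eqref{EH} shows that $\inf_{\mathcal K}\cE<e_H$ if and only if $b<b_c:=\chi/(2g+\kappa)$. For such $b$ we also have $e_H<0$.

(c) Put $m=\av\rho=2(b-\nu r^{-2})$. By Jensen's inequality, $\cE\ge\frac g2m^2-\chi m$. The right side equals $0$ at $m=0$, equals $e_H$ at $m=2b$, and tends to infinity with $m$. So along a minimizing sequence $m$ stays in a compact subset of $(0,\infty)\setminus\{2b\}$, and $r$ stays in a compact subset of $(0,\infty)$. Lemma \ref{lem:comp} gives a minimizer. It solves \eqref{ZHK} by the proof of Theorem \ref{thm:exist}.

To obtain \eqref{virial}, rescale $\Lam$ so that $r=1$, and replace $\psi$ by $t\psi$ in \eqref{param}. At $t=1$ we have $\partial_t(r^2)=m/b$ and $\partial_ta=2\alpha[\psi]$. By \eqref{ZHK2}, $\av{J\cdot\alpha[\psi]}=-\frac12\av{A_0(\rho-m)}$. Let $K=\av{|\n_A\Psi|^2}$. Differentiating $r^{-4}\av{|\n_a\psi|^2}+\av{V(r^{-2}|\psi|^2)}$, we get
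\[
0=\Big(2-\frac mb\Big)\big(K+\av{V'(\rho)\rho}\big)-\frac mbK-2\av{A_0(\rho-m)} .
\]
By \eqref{ZHK1}, $K+\av{V'(\rho)\rho}=\av{A_0\rho}$. So the right side equals $-\frac mb(K-2\av{A_0B})$.\qed

\section{Rigidity in the lowest Landau level}\label{sec:LLL}

From now on $\nu=2\pi$. We use the Fourier transform $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$, the dual lattice $\Lam^*=\{k:k\cdot\Lam\subset\Z\}$, and the quadratic form
\[
s(\xi)=\tfrac{\sqrt3}2|\xi|^2 .
\]
This form is integer-valued on $\Lam_\tri$ and equals $1$ on its shortest vectors.

If $\psi\not\equiv0$ is an LLL function, then $\Delta\log|\psi|=2\pi\sum_p\delta_p-2\pi$, where $p$ runs over the zeros with multiplicity. Integrating over a cell gives the following fact.
\begin{equation}\label{integer}
\text{If $|\psi|$ is $\Lam$-periodic, then $|\Lam|$ is the number of zeros in a cell.}
\end{equation}
Two such functions with the same lattice and the same zeros are proportional, by Liouville's theorem. Hence $\cO$ is the orbit, under rotations, magnetic translations and constant phases, of one function $\psi_\tri$ with simple zeros on $\Lam_\tri$. It satisfies $\av{|\psi_\tri|^4}=\beta\av{|\psi_\tri|^2}^2=1/\beta$.

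\begin{theorem}[Liouville theorem]\label{thm:Liouville}
Let $\psi\not\equiv0$ be an LLL function of polynomial growth, and let $\rho=|\psi|^2$. If
\begin{equation}\label{shell}
(e^{2\pi is}-1)\,\hat\rho=0
\end{equation}
as a distribution, then $\psi$ is a constant multiple of an element of $\cO$.
\end{theorem}

For periodic $\psi$ this is essentially the classification in \cite{Ch}, which also combines the rank-one structure of $\rho$ with the arithmetic of the form $p^2+3q^2$. Here periodicity is not assumed, and the point is to prove it. The symmetry used in Step 1 is a form of Sussman's identity for ambiguity functions \cite{Su}. The integrality argument of Step 4 is familiar from uniqueness proofs for sphere packings \cite{CE}.

\begin{proof}
The Bargmann transform identifies $\cS'(\R)$ with the LLL functions of polynomial growth \cite{Ba}. Thus there is $f\in\cS'(\R)$ with
\[
|\psi(x)|=\Big|2^{1/4}\int f(t)\,e^{-\pi(t-x_1)^2-2\pi ix_2t}\,dt\Big| .
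\]
Define the tempered distribution
\[
X(\xi)=\int f(t+\xi_1/2)\,\overline{f(t-\xi_1/2)}\,e^{-2\pi i\xi_2t}\,dt .
\]
It is a partial Fourier transform of $f\otimes\bar f$ after an invertible linear change of variables. The integrals in Step 1 are understood in the same way. A Gaussian integration gives
\begin{equation}\label{amb}
\hat\rho(\xi)=e^{-\pi|\xi|^2/2}X(-\xi_2,\xi_1)
\end{equation}
for $f\in\cS(\R)$, and hence, by approximation, for $f\in\cS'(\R)$. So \eqref{shell} says that $e^{2\pi is}X=X$.

\emph{Step 1: a hidden shear symmetry.} Let $Y(\xi,\eta)=X(\xi)X(\eta)$, a distribution on $\R^4$. In the variables $c=\xi+\eta$ and $k=(\xi-\eta)/2$,
\[
Y=\int Z(c,k_1,y)\,e^{-2\pi ik_2y}\,dy,
\]
where
\[
Z(c,k_1,y)=\int\prod_\pm f\Big(t+\frac{c_1}4\pm\frac{y+k_1}2\Big)\,\overline{f\Big(t-\frac{c_1}4\pm\frac{y-k_1}2\Big)}\;e^{-2\pi ic_2t}\,dt .
\]
Observe that $Z$ is symmetric under the exchange of $k_1$ and $y$.

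Let $\mathcal G$ be the additive group of real quadratic forms $G(\xi,\eta)$ such that $e^{2\pi iG}Y=Y$. It contains $s(\xi)$ and $s(\eta)$, and hence their difference $\sqrt3\,c\cdot k$. In terms of $Z$, this last invariance reads
\[
e^{2\pi i\sqrt3c_1k_1}Z(c,k_1,y+\sqrt3c_2)=Z(c,k_1,y).
\]
Exchanging $k_1$ and $y$, we obtain
\[
e^{2\pi i\sqrt3c_1y}Z(c,k_1+\sqrt3c_2,y)=Z(c,k_1,y).
\]
After the Fourier transform in $y$, this says that $Y$ is invariant under the shear $(c,k)\mapsto(c,k+\sqrt3c^\perp)$.

It follows that $\mathcal G$ is invariant under this shear and its inverse. So it contains
\[
s(\xi\pm\sqrt3c^\perp)-s(\xi)=3s(\xi+\eta)\pm3\,\xi\wedge\eta .
\]
Take the sum and the difference, and use $s(\xi+\eta)=s(\xi)+s(\eta)+\sqrt3\,\xi\cdot\eta$. We find that $6\sqrt3\,\xi\cdot\eta$ and $6\,\xi\wedge\eta$ belong to $\mathcal G$. Both forms are invariant under simultaneous rotation of $\xi$ and $\eta$. Hence \eqref{amb} gives
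\begin{equation}\label{bil}
(e^{2\pi iG}-1)\,\hat\rho\otimes\hat\rho=0\qquad\text{for }\ G=6\sqrt3\,\xi\cdot\eta\ \text{ and }\ G=6\,\xi\wedge\eta .
\end{equation}

\emph{Step 2: the spectrum is discrete.} Let $\Sigma$ be the support of $\hat\rho$, so that $\hat\rho\otimes\hat\rho$ has support $\Sigma\times\Sigma$. For $\xi,\eta\in\Sigma$, the numbers $s(\xi)$, $s(\eta)$, $p=6\sqrt3\,\xi\cdot\eta$ and $q=6\,\xi\wedge\eta$ are integers, by \eqref{shell} and \eqref{bil}. Lagrange's identity gives
\[
p^2+3q^2=144\,s(\xi)s(\eta).
\]
Hence $3\mid p$. If $p$ were odd, then $q$ would be odd, and the left side would be $4$ modulo $8$. Therefore $6\mid p$, that is, $\sqrt3\,\xi\cdot\eta\in\Z$. It follows that $s$ is integer-valued on the additive group $\Gamma$ generated by $\Sigma$. In particular, $\Gamma$ is discrete.

\emph{Step 3: $\rho$ is periodic.} If $\Sigma=\{0\}$, then \eqref{shell} says that $\rho$ is a harmonic polynomial. Being nonnegative, it is constant, which contradicts \eqref{integer}. So there is $\eta_0\in\Sigma\setminus\{0\}$.

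Near $\eta_0$, the distribution $\hat\rho$ is a finite combination of derivatives of $\delta_{\eta_0}$. Let $\varphi$ be a cutoff times a suitable multiple of $(\eta-\eta_0)^\gamma$, where $\gamma$ is a multi-index of the highest order present. Then $\varphi\hat\rho=\delta_{\eta_0}$. Multiplying \eqref{bil} by $\varphi(\eta)$ gives
\[
(e^{2\pi iG(\xi,\eta_0)}-1)\hat\rho(\xi)=0
\]
for both forms $G$. Hence $\rho$ has the two independent periods $6\sqrt3\,\eta_0$ and $6\eta_0^\perp$.

\emph{Step 4: the lattice is hexagonal.} By Step 3, $\rho$ is the sum of a Fourier series with frequencies in $\Gamma$. By \eqref{integer}, its period cells cannot be arbitrarily small, so $\Gamma$ has rank two. Applying \eqref{integer} to $\Gamma^*$ gives $|\Gamma|\le1$.

On the other hand, $s\ge1$ on $\Gamma\setminus\{0\}$. By Lagrange's bound for planar lattices, this implies $|\Gamma|\ge1$, with equality only if $\Gamma$ is hexagonal. So $\Gamma^*$ is a rotated copy of $\Lam_\tri$, and $\psi\in\C\,\cO$.
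\end{proof}

We now state the external input. Let $\N=\{1,2,\dots\}$.

\begin{theorem}[\cite{OAI,DS,Ch}]\label{thm:quoted}
There is a constant $c_0>0$ with the following property. Let $|\Lam|\in\N$, let $\psi\in\cH_\Lam$ be an LLL function, and write $\rho=|\psi|^2=\sum_{k\in\Lam^*}\rho_ke^{2\pi ik\cdot x}$. Then
\begin{equation}\label{K}
\av{\rho^2}-\beta\av\rho^2\ \ge\ c_0\sum_{k\ne0}\dist(s(k),\N)^2\,|\rho_k|^2 .
\end{equation}
\end{theorem}

With $c_0=0$, which suffices for Theorem \ref{thm:asymp}, this is \cite[Theorem 8.1]{DS}. The remainder comes from \cite[Theorem 4.1, Propositions 4.3 and 4.4]{Ch}, applied to $\bar\psi$. There the sum carries an extra weight $e^{\pi|k|^2-17\pi s(k)/50}\ge1$, and $\N$ is replaced by a subset; both changes make it larger. That derivation takes as input the estimates on the certificate of \cite{OAI} listed in \cite[Hypothesis 4.2]{Ch}. These works are preprints, and we have not rechecked those estimates.

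For $\psi$ as in Theorem \ref{thm:quoted}, define the excess
\begin{equation}\label{excess}
\cA(\psi):=\av{\tfrac12\rho^2-\rho}+\frac1{2\beta}=\frac12\big(\av{\rho^2}-\beta\av\rho^2\big)+\frac\beta2\Big(\av\rho-\frac1\beta\Big)^2\ge0 .
\end{equation}

\begin{theorem}\label{thm:local}
For all $L,\delta>0$ there is $\sigma>0$, independent of $\Lam$, with the following property. If $\cA(\psi)\le\sigma$, then the points $x$ with $\inf_{\psi_*\in\cO}\|\psi-\psi_*\|_{L^2(U_L(x))}>\delta$ occupy a fraction at most $\delta$ of a cell.
\end{theorem}

\begin{proof}
Suppose that $\cA(\psi_j)\to0$, while the exceptional points of $\psi_j$ occupy a fraction larger than $\delta$. Write $\rho^{(j)}=|\psi_j|^2$. Choose Schwartz functions $K_0,K_1$ such that $\hat K_0$ is supported in $\{s\le\frac12\}$, $\hat K_0(0)=1$, and $\hat K_1=e^{-\pi|\xi|^2}(e^{2\pi is}-1)$. Both symbols are bounded by $C\dist(s,\N)$. By \eqref{K}, \eqref{excess} and Parseval's identity, the function
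\[
h_j=|K_1*\rho^{(j)}|^2+|K_0*\rho^{(j)}-1/\beta|^2
\]
satisfies $\av{h_j}\to0$. Also, $\av{|\psi_j|^4}$ is bounded.

Let $\omega(y)=(1+|y|)^{-3}$. By Chebyshev's inequality there are exceptional points $x_j$ with
\[
(\omega*|\psi_j|^4)(x_j)\le C/\delta,\qquad(\omega*h_j)(x_j)\to0 .
\]
After a magnetic translation we may assume that $x_j=0$. The mean value inequality for holomorphic functions, applied after a magnetic translation, gives $|\psi_j(x)|\le C\|\psi_j\|_{L^4(U_1(x))}$. Hence $|\psi_j(x)|^4\le C_\delta(1+|x|)^3$.

By Montel's theorem, a subsequence converges locally uniformly to an LLL function $\psi$ of polynomial growth. By dominated convergence and Fatou's lemma, $\rho=|\psi|^2$ satisfies $K_1*\rho=0$ and $K_0*\rho=1/\beta$. The first equation is \eqref{shell}, and the second shows that $\psi\not\equiv0$. By Theorem \ref{thm:Liouville}, $\psi\in\C\,\cO$. Then $\av\rho=K_0*\rho=1/\beta$, so $\psi\in\cO$. This contradicts the fact that $0$ is exceptional for every $\psi_j$.
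\end{proof}

\section{Energy asymptotic. Proof of Theorems \ref{thm:asymp} and \ref{thm:cryst}}\label{sec:asymp}

We use the normalization \eqref{norm}, with $\e$ small. Constants may depend on $g$. Put $F=(g-1)\e^{-2}\cE$, and note that $B-2\pi=-\e|u|^2/(2g-2)$.

Tile the plane by squares $Q$ of side $R=\lceil\e^{-1/2}\rceil$. On a given square write $|f|_p=(R^{-2}\int_Q|f|^p)^{1/p}$ and
\[
F_Q=\e^{-1}|D_Au|_2^2-|u|_2^2+\tfrac12|u|_4^4 .
\]

\begin{lemma}\label{lem:squares}
For every state with $\cE<\infty$, the upper limit as $T\to\infty$ of the average of $F_Q$ over the squares $Q\subset Q_{T-\sqrt T}$ is at most $F$.
\end{lemma}

\begin{proof}
Finiteness of $\cE$ gives $\int_{Q_T}|J|=O(T^2)$. Test \eqref{dens} against a cutoff $0\le\zeta\le1$ that is supported in $Q_T$, equals $1$ on $Q_{T-\sqrt T}$, and has $|\n\zeta|\le CT^{-1/2}$. The term $\curl J$ contributes $O(T^{3/2})$. The left side of \eqref{dens}, and the right side without $\curl J$, are bounded below pointwise. So the boundary layer, whose area is $O(T^{3/2})$, costs at most $O(T^{3/2})$ on either side. Now divide by $T^2$.
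\end{proof}

\begin{lemma}\label{lem:proj}
If $F_Q\le0$, there are a gauge and an LLL function $\psi\in\cH_{R\Z^2}$ such that
\[
|u-\psi|_2+|A-A^{2\pi}|_2\le C\e^{1/20},\qquad F_Q\ge-\frac1{2\beta}+\cA(\psi)-C\e^{1/10}.
\]
\end{lemma}

\begin{proof}
The assumption gives $|u|_4^2\le2$ and $|D_Au|_2^2\le\e/2$. Solve $-\Delta\phi=B-2\pi$ in $Q$ with Dirichlet conditions, and choose the gauge in which $A=A^{2\pi}+\curl^*\phi$ on $Q$. Elliptic regularity and scaling give
\[
|A-A^{2\pi}|_4\le CR\,|B-2\pi|_2\le CR\e\le CR^{-1}.
\]

Let $S\subset Q$ be the boundary layer of width $R^{3/5}$. By H\"older's inequality, $|1_Su|_2\le CR^{-1/10}$. Choose a cutoff $0\le\zeta\le1$ with compact support in $Q$, equal to $1$ off $S$, and with $|\n\zeta|\le CR^{-3/5}$. Since $R^2$ is an integer, $v=\zeta u$ extends to an element of $\cH_{R\Z^2}$. We have
\[
|Dv|_2\le|D_Au|_2+|A-A^{2\pi}|_4|u|_4+CR^{-3/5}|1_Su|_2\le CR^{-7/10}.
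\]

Put $\psi=Pv$ and $w=v-\psi$. The spectral gap and \eqref{Bog} give
\[
\|w\|_{L^2(Q)}+\|\n_{A^{2\pi}}w\|_{L^2(Q)}\le C\|Dv\|_{L^2(Q)} .
\]
By the diamagnetic inequality and the Sobolev inequality on unit squares, $\|w\|_{L^4(Q)}\le C\|Dv\|_{L^2(Q)}$, with $C$ independent of $R$. In averaged norms, this is
\[
|w|_4\le CR^{1/2}|Dv|_2\le CR^{-1/5}.
\]
Therefore $|u-\psi|_2\le CR^{-1/10}$, and
\[
F_Q\ge\tfrac12|v|_4^4-|v|_2^2-|1_Su|_2^2\ge\tfrac12|\psi|_4^4-|\psi|_2^2-CR^{-1/5}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymp}]
With $C$ as in Lemma \ref{lem:proj}, put $\omega_Q=F_Q+\frac1{2\beta}+C\e^{1/10}$. Then $\omega_Q\ge0$ on every square. This is clear if $F_Q>0$, and otherwise it follows from Lemma \ref{lem:proj} and \eqref{excess}. Lemma \ref{lem:squares} now gives $F\ge-\frac1{2\beta}-C\e^{1/10}$ for every state.

For the upper bound, insert $\psi=(\e/(g-1))^{1/2}\psi_\tri$ into \eqref{Eresc}. Then $r=1+O(\e)$ and $D_a\psi=O(\e^{3/2})$, so that $F=-\frac1{2\beta}+O(\e)$.
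\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cryst}]
By Lemma \ref{lem:squares} and the hypothesis, the upper limit of the averages of the numbers $\omega_Q\ge0$ is at most $C\sigma^{1/10}$. So the squares with $\omega_Q>\sigma^{1/20}$ have upper density at most $C\sigma^{1/20}$.

Let $Q$ be any other square. For small $\sigma$ we have $F_Q\le0$, and the function $\psi$ of Lemma \ref{lem:proj} satisfies $\cA(\psi)\le\sigma^{1/20}$. We remove three sets of points from $Q$.
\begin{itemize}
\item The points within distance $L$ of $\partial Q$. They form a fraction at most $4L/R$.
\item The points $x$ for which the distance from $\psi$ to $\cO$ in $L^2(U_L(x))$ exceeds $\delta/2$. By Theorem \ref{thm:local}, they form a fraction at most $\delta/2$ when $\sigma$ is small.
\item The remaining points with $\|u-\psi\|_{L^2(U_L(x))}+\|A-A^{2\pi}\|_{L^2(U_L(x))}>\delta/2$. By Lemma \ref{lem:proj} and Chebyshev's inequality, they form a fraction at most $CL^2\delta^{-2}\e^{1/10}$.
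\end{itemize}
At all other points of $Q$ we have $d_L\le\delta$. For small $\sigma$, the exceptional densities add up to at most $\delta$.
\end{proof}

\section{Energy minimizers. Proof of Theorem \ref{thm:exact}}\label{sec:exact}

Let $|\Lam|=n\in\N$. In Lemma \ref{lem:gauge} write $\psi=(\e/(g-1))^{1/2}\phi$. By \eqref{Eresc}, the normalized energy $F$ is
\begin{equation}\label{Feps}
F_\e(\phi,M)=\e^{-1}\av{|w|^2}+\av{\tfrac12r^{-4}|\phi|^4-r^{-2}|\phi|^2},\qquad w:=r^{-2}D^M_a\phi,
\end{equation}
where
\[
a=A^{2\pi}+\frac\e{g-1}\alpha[\phi],\qquad r^2=1+\frac{\e\av{|\phi|^2}}{4\pi(g-1)} .
\]
For $\Lam\subset\Lam_\tri$ we choose the phases $\tau$ so that $\psi_\tri\in\cH_\Lam$. We remove the constant phase of $\phi$ by restricting to the slice $\im\av{\bar\psi_\tri\phi}=0$.

\begin{lemma}\label{lem:convex}
Let $\Lam\subset\Lam_\tri$. There is a neighbourhood $\mathcal U_\Lam$ of $(\psi_\tri,I)$ in the slice in which, for small $\e$, $F_\e$ has exactly one critical point $(\phi_\e,M_\e)$. This point is the strict minimizer of $F_\e$ in $\mathcal U_\Lam$. As $\e\to0$, it tends to $(\psi_\tri,I)$, and its energy tends to $-1/(2\beta)$.
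\end{lemma}

\begin{proof}
The map $(P,D):\cH_\Lam\to\ker D\times L^2$ is an isomorphism. By the inverse function theorem, $p=(P\phi,\log M)$ and $w$ are coordinates near $(\psi_\tri,I)$, and they depend smoothly on $\e$ up to $\e=0$. In these coordinates
\[
F_\e=\e^{-1}\av{|w|^2}+G_\e(p,w),
\]
with $G$ smooth in $(\e,p,w)$. At $\e=0$ and $w=0$, the function $\phi\circ M^{-1}$ is an LLL function on the lattice $M\Lam$. Let $\rho_k$, $k\in\Lam^*$, be the Fourier coefficients of $|\phi|^2$. Then \eqref{K} and \eqref{excess} give
\begin{equation}\label{G0}
G_0(p,0)+\frac1{2\beta}\ge\frac\beta2\Big(\rho_0-\frac1\beta\Big)^2+\frac{c_0}2\sum_{k\ne0}\dist(s(M^{-1}k),\N)^2|\rho_k|^2 .
\end{equation}
The left side vanishes at $p_*=(\psi_\tri,0)$.

We claim that this minimum is nondegenerate. At fixed $M$ this is known \cite{Ch}, and we follow the idea used there. We need the form factor identity \cite[Proposition 4.4]{Ch}: for $\phi\in\ker D$,
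\begin{equation}\label{ff}
\rho_k=e^{-\pi|k|^2/2}\av{\bar\phi\,T_{k^\perp}\phi}.
\end{equation}
Let $(v,\dot M)$ be a null vector of the Hessian. Along the corresponding line, each term on the right of \eqref{G0} is $o(t^2)$. For the six shortest vectors $k$ of $\Lam_\tri^*$, \eqref{ff} shows that $\rho_k\neq0$ at $p_*$. Hence $k\cdot\dot Mk=0$ in three different directions, and so $\dot M=0$.

Thus the line is $\phi=\psi_\tri+tv$, $M=I$. The first term of \eqref{G0} and the slice condition give $v\perp\psi_\tri$. Let $\Lam^\circ=\{q:q\wedge\Lam\subset\Z\}$. The terms with $0<s(k)<1$ give, by \eqref{ff},
\begin{equation}\label{null}
\av{\bar v\,T_q\psi_\tri}+\av{\bar\psi_\tri T_qv}=0\qquad\text{for }q\in\Lam^\circ,\ \ 0<s(q)<1 .
\end{equation}
Take any $q\in\Lam^\circ\setminus\Lam_\tri$ and an elementary triangle of $\Lam_\tri$ that contains it. Each vertex $\lambda$ of the triangle satisfies $0<s(q-\lambda)<1$. Apply \eqref{null} to $q-\lambda$, and use \eqref{Weyl} and $T_\lambda\psi_\tri=\tau_\lambda\psi_\tri$. This gives
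\[
\av{\bar v\,T_q\psi_\tri}+e^{2\pi iq\wedge\lambda}\av{\bar\psi_\tri T_qv}=0 .
\]
The three phases $e^{2\pi iq\wedge\lambda}$ are not all equal, because $q\notin\Lam_\tri$. Hence $v\perp T_q\psi_\tri$. The $n$ functions $T_q\psi_\tri$, $q\in\Lam^\circ/\Lam_\tri$, belong to different joint eigenvalues of the operators $T_\lambda$, $\lambda\in\Lam_\tri$. So they span $\ker D$, and $v=0$. The claim is proved.

On a small fixed ball about $(p_*,0)$, and for small $\e$, we now have $\partial_p^2G_\e\ge c>0$, while all second derivatives of $G_\e$ are bounded. The term $\e^{-1}\av{|w|^2}$ then makes $F_\e$ uniformly convex on this ball. So $F_\e$ has a unique minimizer on the closed ball, and no other critical point there. Comparison with $(p_*,0)$ shows that the minimizer has $w\to0$, and then $p\to p_*$. It is therefore an interior point, and its energy tends to $-1/(2\beta)$. For $\mathcal U_\Lam$ take any neighbourhood whose image lies in the ball for all small $\e$.
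\end{proof}

\begin{lemma}\label{lem:sym}
For small $\e$, we have $M_\e=I$, and $\phi_\e$ belongs to $\cH_{\Lam_\tri}$ and does not depend on $\Lam$.
\end{lemma}

\begin{proof}
For $\lambda\in\Lam_\tri$, the map $\phi\mapsto\bar\tau_\lambda T_\lambda\phi$ preserves $\cH_\Lam$, $F_\e$, $\psi_\tri$ and the slice. It takes $(\phi_\e,M_\e)$ to a critical point that also tends to $(\psi_\tri,I)$. By uniqueness it fixes $\phi_\e$. So $\phi_\e\in\cH_{\Lam_\tri}$, and by uniqueness again $(\phi_\e,M_\e)$ is the critical point for $\Lam=\Lam_\tri$.

Let $\cR$ be the rotation by $\pi/3$. The function $\psi_\tri\circ\cR$ has the same zeros as $\psi_\tri$, so it equals $c\psi_\tri$ with $|c|=1$. Apply the preceding argument, for $\Lam=\Lam_\tri$, to the symmetry $(\phi,M)\mapsto(\bar c\,\phi\circ\cR,\cR^{-1}M\cR)$. It shows that $M_\e$ commutes with $\cR$. Hence $M_\e=I$.
\end{proof}

\begin{lemma}\label{lem:near}
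Let $\e_j\to0$, and consider $\lat_j$-equivariant states of flux at most $N$ with $\limsup F\le-1/(2\beta)$. Then, along a subsequence and up to symmetries, they are given by pairs $(\phi_j,M_j)\to(\psi_\tri,I)$ in the slice, for some $\Lam\subset\Lam_\tri$ of index at most $N$.
\end{lemma}

\begin{proof}
Since $F\le0$, \eqref{dens} gives $\av{|u_j|^4}\le4$ and $\av{|D_{A_j}u_j|^2}\le\e_j/2$. So $\av{B_j}\to2\pi$. We may assume that the flux is a constant $n\in\{1,\dots,N\}$, and then $|\lat_j|\to n$.

By Theorem \ref{thm:cryst} and a diagonal argument, suitable translates of $|u_j|$ converge in $L^2_{\rm loc}$, along a subsequence, to $|\psi_*|$ with $\psi_*\in\cO$. If the shortest vectors of $\lat_j$ tended to zero, $|\psi_*|$ would be invariant under a line of translations. This is impossible, since $\psi_*$ has isolated zeros. So a subsequence of $\lat_j$ converges to a lattice $\Lam$ with $|\Lam|=n$. After rotations, $\lat_j=r_jM_j\Lam$ with $r_j\to1$ and $M_j\to I$.

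In the variables of \eqref{Feps}, $\phi_j$ is bounded in $L^4$, and $a_j\to A^{2\pi}$ in $L^4$. Hence $D^{M_j}_{A^{2\pi}}\phi_j\to0$ in $L^2$. By \eqref{Bog}, $\phi_j$ is bounded in $H^1$. It follows that $D\phi_j\to0$, so a subsequence converges in $H^1$ to some $\phi\in\ker D$.

The energy bound gives $\cA(\phi)=0$. By \eqref{K}, \eqref{excess} and Theorem \ref{thm:Liouville}, $\phi\in\cO$. A rotation, a magnetic translation and a constant phase turn $\phi$ into $\psi_\tri$, and then $\Lam\subset\Lam_\tri$. Finally, constant phases tending to $1$ put the $\phi_j$ in the slice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
There are finitely many sublattices $\Lam\subset\Lam_\tri$ of index at most $N$. By Lemma \ref{lem:sym}, for small $\e$ their critical points all represent the same state $(\phi_\e,I)$. It has flux one on a hexagonal lattice, and its energy tends to $-1/(2\beta)$.

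By Lemma \ref{lem:near}, for small $\e$ every state of flux at most $N$ with $F\le F_\e(\phi_\e,I)$ lies, up to symmetries, in one of the sets $\mathcal U_\Lam$. By Lemma \ref{lem:convex}, it then coincides with $(\phi_\e,I)$. So this state is the unique minimizer. It solves \eqref{ZHK} by the proof of Theorem \ref{thm:exist}.
\end{proof}

\end{document}
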